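\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\ints{{\mathbb Z}}
\def\proj{{\mathbb P}}
\def\aff{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\FF{{\mathbb F}}
\def\mc#1{\mathcal{#1}}
\def\ol#1{\overline{#1}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Corollary \ref{Cmain}}

\title{One-point $PSL_2(\ell)$-covers from the curve $y^p-y=x^3+tx$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 7$ be a prime dividing $\ell^2-1$, where $\ell$ is prime. Obus proved that in characteristic $p$ the groups $\ints/p^r$ and $D_{p^r}$, for $1\le r\le v_p(\ell^2-1)$, are inertia groups of $PSL_2(\ell)$-covers of the projective line with a single branch point. We give a short proof that stays in characteristic $p$. The basic cover comes from the $\ell$-torsion of the Jacobian of $y^p-y=x^3+tx$, and one Euler characteristic determines its ramification. A variant supplies the remaining inertia groups predicted by Abhyankar.
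\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a \emph{one-point $G$-cover} we mean a connected $G$-Galois cover of $\proj^1_k$ branched only at $\infty$. Raynaud (\cite{Ra}) proved Abhyankar's conjecture that such a cover exists precisely when $G$ is \emph{quasi-$p$}, that is, has no nontrivial quotient of order prime to $p$. Abhyankar's \emph{inertia conjecture} (\cite[\S16]{Ab}) also predicts the inertia groups. They should be all the subgroups $P\rtimes \ints/m$, with $P$ a $p$-group and $p\nmid m$, for which the conjugates of $P$ generate $G$. The known cases include $PSL_2(p)$ and $A_p$ for $p\geq5$ (\cite{BP}) and some other alternating groups (\cite{MP}, \cite{Da}). See \cite[\S4]{HOPS} for a survey.

The purpose of this paper is to give a simpler proof of the following theorem of Obus (\cite[Corollary 3.6]{Ob}). The case $v_p(|G|)=1$ is due to Bouw and Pries (\cite[Theorem 3.6]{BP}). We write $D_n$ for the dihedral group of order $2n$.

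\begin{mainresult}
Assume $p\geq 7$. Let $\ell\neq p$ be an odd prime such that $p$ divides the order of $G=PSL_2(\ell)$, and let $1\leq r\leq v_p(|G|)$. Then each of $\ints/p^r$ and $D_{p^r}$ is isomorphic to the inertia groups of some one-point $G$-cover over $k$.
\end{mainresult}

A general theorem of Harbater allows one to enlarge the $p$-part of an inertia group. So the problem is to find a cover whose inertia is as small as $D_p$, however large the $p$-Sylow subgroups of $G$ may be. In \cite{Ob}, this cover is found on a tail of the stable reduction of a three-point cover in characteristic zero. That argument needs an existence theorem for three-point covers, the structure of their stable reduction, the auxiliary cover, and a vanishing cycles formula for groups with cyclic $p$-Sylow subgroups. It quotes \cite{BP} when $v_p(|G|)=1$.

We use none of these. We write the cover down as a two-dimensional piece of the mod $\ell$ cohomology of the curve $y^p-y=x^3+tx$ over $k(t)$. Projecting the $(x,t)$-plane to each of its axes shows that this piece is unramified on the affine $t$-line and has Swan conductor $3$ (Lemma \ref{Lswan}). The Weil pairing puts its monodromy in $SL_2(\ell)$ (Lemma \ref{Lsl2}). The inertia group is then dihedral because $3$ is odd, and it has order $2p$ because $3<p$. The only cohomological inputs are the textbook facts listed in \S\ref{Ssheaves}.

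The sheaf we use is the mod $\ell$ version of the rank two Airy sheaf of Katz (\cite{Ka87}). Its rank and Swan conductor are well known, and Lemma \ref{Lswan} is an instance of the standard Fourier inversion argument (cf.\ \cite{La}). The closest construction we know is the reduction of Kloosterman sheaves modulo $\ell$, studied by Gabber (see \cite[Chapter 12]{Ka88}) and Perret-Gentil (\cite{PG}). In particular, \cite{PG} obtains monodromy $SL_2(\ell)$ on $\Gm$ when $\ell\equiv1\pmod p$, with explicit inertia at $\infty$. Using dihedral automorphisms of a curve to pass to real cyclotomic coefficients is also a familiar device (cf.\ \cite{TTV}). Our use of the theorems of Hasse--Arf and Dickson in Theorem \ref{Tcover}, and the deduction of Corollary \ref{Cmain} from it, follow \cite{Ob}. To our knowledge, what is new is the application of the Airy sheaf to this problem.

The proof of the main result ends with \S\ref{Sonepoint}. In \S\ref{Scyclic} we apply the same method to the cyclic groups left open in \cite[Remark 3.8]{Ob}. This completes the inertia conjecture for the above $G$ and $p$ (Corollary \ref{Cfull}).

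\section{Preliminaries}\label{Sprelims}

Notation: Throughout, $k$, $p$, $\ell$, and $G$ are as in Corollary \ref{Cmain}, so $\ell\equiv\pm1\pmod p$. Put $F=\FF_{\ell^2}$, and fix $\zeta\in F^\times$ of order $p$. Let $\Pi$ be the fundamental group of the affine $t$-line over $k$, and let $\Pi_\infty\subseteq\Pi$ be an inertia group at $\infty$. A one-point $G$-cover amounts to a continuous surjection $\Pi\to G$, and the image of $\Pi_\infty$ is one of its inertia groups. By the Hurwitz formula, all finite quotients of $\Pi$ are quasi-$p$.

\subsection{Wild ramification}\label{Sram}
Let $I=P\rtimes\ints/m$ be the Galois group of a finite Galois extension of $k((1/t))$, where $P\neq1$ is a $p$-group and $p\nmid m$. Write $I^u$ for its ramification groups in the upper numbering. They are compatible with quotients, and $I^u\subseteq P$ for $u>0$. The \emph{conductor} $h$ is the largest $u$ with $I^u\neq1$. We need two classical facts.
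\begin{itemize}
\item[(a)] If $I$ is abelian, then $h\in\ints$ (Hasse--Arf, \cite[IV, \S3]{Se}).
\item[(b)] If $P\cong\ints/p^r$, then $h\geq p^{r-1}/m$. Indeed, the first of the $r$ positive jumps is at least $1/m$, and by Artin--Schreier--Witt theory each later one is at least $p$ times its predecessor (see, e.g., \cite[Theorem 1.1]{OP}).
\end{itemize}
The \emph{Swan conductor} of a representation $V$ of $I$ over $F$ is
\begin{equation}\label{Eswan}
\Sw(V)=\int_0^\infty \codim V^{I^u}\,du .
\end{equation}

We use Harbater's theorem in the following special case.

\begin{theorem}[{\cite[Theorem 3.6]{Ha}}]\label{Tharbater}
Suppose that $P\rtimes C\subseteq G$ is an inertia group of a one-point $G$-cover, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. If $P'\supseteq P$ is a $p$-subgroup of $G$ normalized by $C$, then $P'\rtimes C$ is also an inertia group of a one-point $G$-cover.
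\end{theorem}

\subsection{Subgroups of $SL_2(\ell)$}\label{Sgroups}
The group $SL_2(\ell)$ has cyclic subgroups of orders $\ell-1$ and $\ell+1$, each diagonalizable over $F$, and one of them contains a $p$-Sylow subgroup. So every $p$-subgroup is cyclic and diagonalizable over $F$.

\begin{lemma}\label{Lsurj}
If $\rho:\Pi\to SL_2(\ell)$ is absolutely irreducible, then the induced map $\Pi\to G$ is surjective.
\end{lemma}

\begin{proof}
By Dickson's theorem (\cite[II, Hauptsatz 8.27]{Hu}), a proper subgroup of $G$ is cyclic, lies in a Borel subgroup, is dihedral, or is isomorphic to $A_4$, $S_4$, or $A_5$. Irreducibility excludes the first two cases. The other groups are not quasi-$p$, as $p\geq7$.
\end{proof}

\subsection{Sheaves on the line}\label{Ssheaves}
All sheaves are constructible \'etale sheaves of $F$-vector spaces. A sheaf is \emph{lisse} if it is locally constant, and we identify lisse sheaves on the $t$-line with representations of $\Pi$. For a morphism $q$ of varieties, the stalks of $R^iq_!$ are the groups $H^i_c$ of the geometric fibers, and there is a Leray spectral sequence with compact supports (\cite[VI, \S3]{Mi}).

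Let $\mc F$ be lisse on $U=\proj^1\setminus S$, where $S$ is finite and nonempty and the ground field is algebraically closed of characteristic $p$. Then $H^0_c(U,\mc F)=0$, and $H^2_c(U,\mc F)$ is isomorphic to the space of coinvariants of $\pi_1(U)$. The Grothendieck--Ogg--Shafarevich formula gives the Euler characteristic (see \cite[Chapter 2]{Ka88}):
\begin{equation}\label{Egos}
\chi_c(U,\mc F)=(2-|S|)\rk\mc F-\sum_{s\in S}\Sw_s(\mc F).
\end{equation}

For a regular function $g$ on a variety, push forward the constant sheaf $F$ from the \'etale cover $y^p-y=g$, and let $\mc L(g)$ be the $\zeta$-eigenspace of $y\mapsto y+1$. This sheaf is lisse of rank one. If $g$ is a polynomial in one variable of degree $d$, with $0<d<p$, then $\Sw_\infty(\mc L(g))=d$. Hence
\begin{equation}\label{Eas}
\dim H^1_c(\aff^1,\mc L(g))=d-1,\qquad H^i_c(\aff^1,\mc L(g))=0\ \text{ for } i\neq1 .
\end{equation}

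\begin{lemma}\label{Llisse}
Let $\mc F$ be a sheaf on $\aff^1_k$ with $H^0_c(\aff^1,\mc F)=0$. Then its stalk at any closed point embeds in the subspace of the generic stalk fixed by inertia at that point. If all stalks have the same dimension, then $\mc F$ is lisse.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of a dense open set on which $\mc F$ is lisse. The kernel of $\mc F\to j_*j^*\mc F$ has finite support, so its sections lie in $H^0_c(\aff^1,\mc F)$. It therefore vanishes, which is the first claim. If all stalks have the same dimension, then inertia acts trivially at every point of $\aff^1$, and $\mc F=j_*j^*\mc F$ is lisse.
\end{proof}

\section{A one-point cover}\label{Sonepoint}

Consider the sheaf $\mc L=\mc L(x^3+tx)$ on the $(x,t)$-plane $\aff^2$. Let $q$ be the projection to the $t$-line, and put $\mc A=R^1q_!\mc L$.

\begin{lemma}\label{Lswan}
The sheaf $\mc A$ is lisse of rank $2$ on $\aff^1$, and $\Sw_\infty(\mc A)=3$.
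\end{lemma}

\begin{proof}
For fixed $t$, the polynomial $x^3+tx$ has degree $3$ in $x$. By (\ref{Eas}), all stalks of $\mc A$ have dimension $2$, and $R^iq_!\mc L=0$ for $i\neq1$. Thus
$$H^i_c(\aff^1,\mc A)=H^{i+1}_c(\aff^2,\mc L).$$
For fixed $x\neq0$, the same polynomial has degree $1$ in $t$. By (\ref{Eas}) and projection to the $x$-line, $\mc L$ has no compactly supported cohomology on the open set $x\neq0$. On the line $x=0$ it is constant. So $H^*_c(\aff^2,\mc L)=H^*_c(\aff^1,F)$, which is one-dimensional and lies in degree $2$.

It follows that $H^0_c(\aff^1,\mc A)=0$ and $\chi_c(\aff^1,\mc A)=-1$. By Lemma \ref{Llisse}, $\mc A$ is lisse, and (\ref{Egos}) reads $-1=2-\Sw_\infty(\mc A)$.
\end{proof}

\begin{lemma}\label{Lsl2}
In a suitable basis, the representation $\rho:\Pi\to GL_2(F)$ given by $\mc A$ takes values in $SL_2(\ell)$.
\end{lemma}

\begin{proof}
Let $X$ be the smooth projective curve over $\ol{k(t)}$ with affine equation $y^p-y=x^3+tx$, and let $H=H^1(X,\FF_\ell)$. Since $X$ has just one point at infinity, $H$ is also $H^1_c$ of the affine curve. The automorphisms
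$$\sigma(x,y)=(x,y+1),\qquad \iota(x,y)=(-x,-y)$$
are defined over $k(t)$, so they commute with the Galois action on $H$. The generic stalk of $\mc A$ is the $\zeta$-eigenspace $H_\zeta$ of $\sigma$ on $H\otimes F$. As $\iota\sigma\iota=\sigma^{-1}$, the involution $\iota$ exchanges $H_\zeta$ and $H_{\zeta^{-1}}$.

Since $\ell\equiv\pm1\pmod p$, we have $\zeta+\zeta^{-1}\in\FF_\ell$. Define a Galois-stable $\FF_\ell$-subspace
$$V=\{v\in H \mid \iota v=v,\ \ (\sigma+\sigma^{-1})v=(\zeta+\zeta^{-1})v\}.$$
Then $V\otimes F$ is the $\iota$-fixed part of $H_\zeta\oplus H_{\zeta^{-1}}$, so $w\mapsto w+\iota w$ is a Galois-equivariant isomorphism $H_\zeta\to V\otimes F$.

The cup product (Weil pairing) on $H$ is perfect and alternating. It is preserved by $\sigma$ and $\iota$, and also by the Galois group, because $k$ contains the $\ell$th roots of unity. The operators $\iota$ and $\sigma+\sigma^{-1}$ are therefore self-adjoint. They commute and are diagonalizable over $F$, so $H\otimes F$ is the orthogonal sum of their joint eigenspaces. Hence the pairing is nondegenerate on $V$, and $\Pi$ acts through $Sp(V)=SL_2(\ell)$.
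\end{proof}

\begin{theorem}\label{Tcover}
The map $\Pi\to G$ induced by $\rho$ defines a one-point $G$-cover with inertia groups isomorphic to $D_p$ and conductor $3/2$.
\end{theorem}

\begin{proof}
Write $\rho(\Pi_\infty)=P\rtimes\langle\gamma\rangle$, where $|P|=p^r$ and $\gamma$ has order prime to $p$. We have $r\geq1$, as the Swan conductor is nonzero. By \S\ref{Sgroups}, $P$ is cyclic, and we may choose a basis of $F^2$ in which it is diagonal. Each nontrivial element of $P$ has distinct eigenvalues $\lambda^{\pm1}$, and so fixes no nonzero vector. Thus (\ref{Eswan}) and Lemma \ref{Lswan} give $2h=3$, where $h$ is the conductor.

By \S\ref{Sram}(a), the group $\rho(\Pi_\infty)$ is not abelian, so $\gamma$ is not diagonal. Since $\gamma$ normalizes $P$, it must exchange the two eigenlines of $P$. Hence $\rho$ is absolutely irreducible, and $\Pi\to G$ is surjective by Lemma \ref{Lsurj}.

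Being antidiagonal of determinant $1$, the matrix $\gamma$ inverts $P$ and has square $-1$. So the image of $\Pi_\infty$ in $G$ is $D_{p^r}$. Its conductor is still $3/2$, because $P$ injects into $G$. Now \S\ref{Sram}(b) gives $p^{r-1}\leq3$, so $r=1$.
\end{proof}

\begin{corollary}\label{Cmain}
Assume $p\geq 7$. Let $\ell\neq p$ be an odd prime such that $p$ divides the order of $G=PSL_2(\ell)$, and let $1\leq r\leq v_p(|G|)$. Then each of $\ints/p^r$ and $D_{p^r}$ is isomorphic to the inertia groups of some one-point $G$-cover over $k$.
\end{corollary}

\begin{proof}
Keep the notation of the last proof, and choose a cyclic subgroup $P'\supseteq P$ of $SL_2(\ell)$ of order $p^r$. It centralizes $P$, so it is diagonal and is inverted by $\gamma$. Theorem \ref{Tharbater}, applied to its image in $G$, gives a one-point $G$-cover with inertia $D_{p^r}$.

Pull this cover back along $t=s^2$. The result is branched only at $\infty$, and it is connected because $G$ has no subgroup of index $2$. Since $k((1/s))$ is the only quadratic extension of $k((1/t))$, the new inertia group is the subgroup $\ints/p^r$ of $D_{p^r}$.
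\end{proof}

\section{Cyclic inertia groups}\label{Scyclic}

This section is a supplement, and nothing above depends on it. Define $\epsilon=\pm1$ by $\ell\equiv\epsilon\pmod p$. We replace the cubic by a quadratic and twist by a tame character. The resulting sheaf belongs to a family studied by Katz (see \cite{Ka18}). Its behavior at $\infty$ is a case of Laumon's stationary phase (\cite{La}), but we derive what we need directly.

\begin{prop}\label{Pcyclic}
If $m$ divides $(\ell-\epsilon)/2$ and $p\nmid m$, then there is a one-point $G$-cover with cyclic inertia groups of order $mp$ and conductor $2$.
\end{prop}

\begin{proof}
Let $\kappa:\pi_1(\Gm)\to F^\times$ be a character of order $2m$. For a unit $g$, write $\mc K(g)$ for the pullback along $g$ of the corresponding Kummer sheaf. Put $\mc M=\mc K(x)\otimes\mc L(x^2+tx)$ on $\Gm\times\aff^1$, and let $\mc B=R^1q_!\mc M$, where $q$ is the second projection. By (\ref{Egos}), on each fiber of $q$ the cohomology has dimension $2$ and lies in degree $1$. On each fiber of the first projection it vanishes. As in Lemma \ref{Lswan}, we find that $H^*_c(\aff^1,\mc B)=0$, so $\mc B$ is lisse of rank $2$ and $\Sw_\infty(\mc B)=2$.

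Next substitute $u=1/t$ and $z=tx$. On $\Gm$, this identifies $\mc B\otimes\mc K(t)$ with
$$\mc B'=R^1q'_!\bigl(\mc K(z)\otimes\mc L(u^2z^2+z)\bigr),\qquad q'(z,u)=u .$$
The sheaf $\mc B'$ is defined on the whole $u$-line. By (\ref{Egos}), its stalk at $u=0$ has dimension $1$, and again the other direct images vanish. So $H^0_c(\aff^1,\mc B')$ is $H^1_c$ of a lisse sheaf on a smooth affine surface. This is zero by Artin's vanishing theorem and Poincar\'e duality (\cite[VI, \S7, \S11]{Mi}). By Lemma \ref{Llisse}, the restriction of $\mc B$ to $\Pi_\infty$ contains the tame character $\kappa^{-1}$.

Every character $\Pi\to\ol F^\times$ has $p$-power order, so $\det\mc B=\eta^2$ for some $\eta:\Pi\to F^\times$. The other constituent of $\mc B$ at $\infty$ is $\kappa\eta^2$. Thus $\Sw_\infty(\eta)=2$, and $\eta|_{\Pi_\infty}$ has order $p$ by \S\ref{Sram}(b). The representation $\tau=\mc B\otimes\eta^{-1}$ has determinant $1$. Its two constituents at $\infty$ differ on wild inertia, which is a normal subgroup acting semisimply. Therefore
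$$\tau|_{\Pi_\infty}\cong\kappa\eta\oplus(\kappa\eta)^{-1}.$$
These characters have order $2mp$, so neither extends to $\Pi$. Hence $\tau$ is absolutely irreducible.

The automorphism $a\mapsto a^\ell$ of $F$ raises $\zeta$, $\kappa$, and $\eta$ to the power $\epsilon$. If $\epsilon=1$, it preserves $\tau$ up to isomorphism. If $\epsilon=-1$, it takes $\mc M$ to its dual. On the fibers of $q$ we have $H^1_c=H^1$, since $\mc M$ has rank one and is ramified at both $x=0$ and $x=\infty$. By Poincar\'e duality, the automorphism then takes $\tau$ to its dual, which is isomorphic to $\tau$ as $\det\tau=1$. In either case the traces of $\tau$ lie in $\FF_\ell$. An absolutely irreducible representation over a finite field is defined over the field generated by its traces, so we may assume that $\tau$ takes values in $SL_2(\ell)$.

By Lemma \ref{Lsurj}, $\tau$ defines a one-point $G$-cover. Its inertia group $\tau(\Pi_\infty)/\{\pm1\}$ is cyclic of order $mp$ and has conductor $2$.
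\end{proof}

\begin{corollary}\label{Cfull}
For $p$ and $\ell$ as in Corollary \ref{Cmain}, Abhyankar's inertia conjecture holds for $PSL_2(\ell)$ in characteristic $p$.
\end{corollary}

\begin{proof}
Let $I=P\rtimes\ints/m\subseteq G$, with $|P|=p^r>1$ and $p\nmid m$. The normalizer of $P$ in $G$ is dihedral of order $\ell-\epsilon$. So either $I\cong D_{p^r}$, or $I$ is cyclic and $m$ divides $(\ell-\epsilon)/2$. By Corollary \ref{Cmain} in the first case, and by Proposition \ref{Pcyclic} and Theorem \ref{Tharbater} in the second, some one-point $G$-cover has an inertia group $I'\cong I$.

After conjugating, we may assume $P\subseteq I'$. The centralizer $T$ of $P$ in $PGL_2(\ell)$ is cyclic, so $I'=I$ if $I$ is cyclic. In the dihedral case, an involution of $I$ and an involution of $I'$ differ by an element of $T\cap G=T^2$, so they are conjugate under $T$. Twisting the $G$-action on the cover by this conjugation turns $I'$ into $I$.
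\end{proof}

\end{document}
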